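\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Weyl formula for balls]{A short proof of the Weyl formula for balls in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guo's theorem that the Dirichlet eigenvalue counting function of a ball $\mathscr{B}\subset\mathbb{R}^d$ ($d\geq 3$) satisfies
\begin{equation*}
\mathscr{N}_\mathscr{B}(\mu)=C_d \vol(\mathscr{B})\mu^d-C'_d\vol(\partial \mathscr{B})\mu^{d-1}+O\left(\mu^{d-2+\frac{131}{208}}(\log \mu)^{\frac{18627}{8320}}\right).
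\end{equation*}
Besides textbook facts we use only Huxley's bound for rounding error sums, on which the original proof also rests.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For a bounded domain $D\subset\mathbb{R}^d$ write $\mu_1^2\leq\mu_2^2\leq\cdots$ for the eigenvalues of the Dirichlet Laplacian, repeated according to multiplicity. The growth of
\begin{equation*}
\mathscr{N}_D(\mu)=\#\{k\in\mathbb{N} : \mu_k\leq \mu\}
\end{equation*}
has been studied since the work of Weyl~\cite{Weyl}.

Our subject is the ball $\mathscr{B}=\{x\in\mathbb{R}^d : |x|<R\}$. Let $\omega_k$ be the volume of the $k$-dimensional unit ball, and define the remainder $\mathscr{R}_\mathscr{B}$ by
\begin{equation}
\mathscr{N}_\mathscr{B}(\mu)=\frac{\omega_d}{(2\pi)^{d}} \vol(\mathscr{B})\mu^d-\frac{\omega_{d-1}}{4(2\pi)^{d-1}}\vol(\partial \mathscr{B})\mu^{d-1}+\mathscr{R}_\mathscr{B}(\mu). \label{weyl}
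\end{equation}
The general theory of Ivrii~\cite{Ivrii} and Melrose~\cite{Melrose} gives $\mathscr{R}_\mathscr{B}(\mu)=o(\mu^{d-1})$.

For the disk, Kuznetsov and Fedosov~\cite{KF} and Colin de Verdi\`ere~\cite{CdV} obtained $O(\mu^{2/3})$ by relating eigenvalues to lattice points. The exponent was lowered to $131/208$, up to a power of $\log\mu$, by Guo, M\"uller, Wang and Wang~\cite{GMWW}; see also Huxley~\cite{Huxley2024}. The purpose of this note is to give a simpler proof of the corresponding result in higher dimensions, which is due to Guo~\cite{Guo}.

\begin{theorem}\label{ball-thm}
If $d\geq 3$ then, as $\mu\rightarrow\infty$,
\begin{equation*}
\mathscr{R}_\mathscr{B}(\mu)=O\left(\mu^{d-2+\frac{131}{208}}(\log \mu)^{\frac{18627}{8320}}\right).
\end{equation*}
\end{theorem}

Guo, Jiang, Wang and Yang~\cite{GJWY} have since treated Neumann conditions and spherical shells. Using the exponential sum estimates of Li and Yang~\cite{LY}, they also replaced $131/208=0.6298\ldots$ by $0.6289\ldots$. We do not pursue these extensions.

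The proof in \cite{Guo}, whose plan is followed in \cite{GJWY}, has three stages. First the Bessel zeros $j_{\nu,k}$ are approximated in several regimes by stationary phase and by Olver's Airy-type expansions. Next the eigenvalue count is compared with a weighted lattice count, in three ranges of $k$. Finally the weighted count is split into about $\mu$ unweighted lattice point problems. Their main terms are found by the Euler--Maclaurin formula and added up by a second application of it. Today the first stage could be shortened by quoting the enclosures of Filonov, Levitin, Polterovich and Sher~\cite{FLPS2024}.

We replace all three stages by two observations. The first is that in Liouville's variable $s$ Bessel's equation reads $w''+(1+V)w=0$, with $0<V\leq s^{-2}$ whatever the order. One application of Sturm's comparison theorem then locates every zero of every $J_\nu$. The second is that for fixed $k$ the multiplicities can be summed in closed form, their sum being the eigenvalue counting function of the sphere. Thus $\mathscr{N}_\mathscr{B}(\mu)$ lies between two explicit sums over the single index $k$. In each of them the smooth part yields both main terms of \eqref{weyl} by convexity, and what is left is a rounding error sum.

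As in \cite{GMWW, Guo}, that sum is estimated by Huxley's general bound \cite[Proposition 3]{Huxley2003}. This deep result is the source of the exponents in Theorem \ref{ball-thm}, and we do not reprove it. It is the only result we quote that is not textbook material.

Several ingredients have appeared before. Bounding Bessel zeros by Sturm comparison and their behavior at infinity is a classical device, used for instance by Hethcote~\cite{Hethcote} and in \cite[Section 3]{FLPS2023}; see Remark \ref{rm1}. The idea of applying Huxley's bound dyadically to the inverse of the function $g$ below is taken from \cite{GMWW, Guo}. In work on P\'olya's conjecture, Li~\cite{Li} estimates values of such an inverse function at the points $k-1/4$ by convexity. Closed forms for sums of the multiplicities are also used there, following \cite[Section 7]{FLPS2023}.

We write $f\lesssim g$ or $f=O(g)$ when $|f|\leq Cg$, and $f\asymp g$ when $f\lesssim g\lesssim f$. After rescaling we may take $R=1$. From now on $\mu$ is large, and implied constants depend only on $d$ unless a subscript says otherwise.

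Section \ref{sec2} locates the Bessel zeros, Section \ref{sec3} bounds $\mathscr{N}_\mathscr{B}(\mu)$ by the two sums, and Section \ref{sec4} evaluates them. Huxley's bound is stated in the appendix.

\section{Locating the zeros of $J_\nu(x)$}\label{sec2}

Set
\begin{equation*}
g(t)=\left(\sqrt{1-t^2}-t\arccos t\right)/\pi,\qquad 0\leq t\leq 1.
\end{equation*}
For $\nu\geq 0$ let $j_{\nu,1}<j_{\nu,2}<\cdots$ be the positive zeros of $J_\nu$. We need two classical facts \cite[9.5.2 and 9.5.12]{AS}: $j_{\nu,1}>\nu$, and for each \emph{fixed} $\nu$
\begin{equation}
j_{\nu,k}=\pi\left(k+\frac{\nu}{2}-\frac14\right)+o(1)\quad\textrm{as $k\rightarrow\infty$}. \label{mcmahon}
\end{equation}

\begin{proposition}\label{zeros}
For all $\nu\geq 0$ and $k\in\mathbb{N}$,
\begin{equation*}
k-\frac14\leq j_{\nu,k}\,g\left(\frac{\nu}{j_{\nu,k}}\right)\leq k-\frac14+\frac{1}{4k}.
\end{equation*}
\end{proposition}

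\begin{proof}
Fix $\nu$. For $x>\nu$ put $p=\sqrt{x^2-\nu^2}$ and $s=\pi xg(\nu/x)$. Then
\begin{equation}
\frac{\mathrm{d}s}{\mathrm{d}x}=\frac{p}{x}>0\quad\textrm{and}\quad s=\int_0^p\frac{q^2}{q^2+\nu^2}\,\mathrm{d}q. \label{liouville}
\end{equation}
We take $s$ as the independent variable and denote $\mathrm{d}/\mathrm{d}s$ by a prime. Since $x\,\mathrm{d}/\mathrm{d}x=p\,\mathrm{d}/\mathrm{d}s$, Bessel's equation for $u=J_\nu(x)$ becomes $(pu')'+pu=0$. Also $p'=1+\nu^2/p^2$ and $p''=-2\nu^2p'/p^3$. Hence $w=p^{1/2}u$ satisfies $w''+(1+V)w=0$, where
\begin{equation*}
V=\frac{(p')^2}{4p^2}-\frac{p''}{2p}=\frac14\left(\frac1p+\frac{\nu^2}{p^3}\right)\left(\frac1p+\frac{5\nu^2}{p^3}\right).
\end{equation*}
The integral in \eqref{liouville} shows that $1/p\leq 1/s$ and $\nu^2/p^3\leq 1/(3s)$. Therefore $0<V\leq s^{-2}$.

The zeros of $w$ are the numbers $s_k=\pi j_{\nu,k}g(\nu/j_{\nu,k})$. On $[s_k,s_{k+1}]$ we have $1\leq 1+V\leq 1+s_k^{-2}$, so Sturm's comparison theorem gives
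\begin{equation*}
\pi\left(1+s_k^{-2}\right)^{-1/2}\leq s_{k+1}-s_k\leq\pi.
\end{equation*}
In terms of $\delta_k=s_k/\pi-(k-1/4)$ this implies
\begin{equation*}
0\leq\delta_k-\delta_{k+1}\leq\frac{1}{2s_k^2}.
\end{equation*}
As $x\rightarrow\infty$ we have $s=x-\pi\nu/2+o(1)$, so $\delta_k\rightarrow0$ by \eqref{mcmahon}. Thus $\delta_k\geq0$ for every $k$. In particular $s_k\geq 3\pi k/4>2k$, and
\begin{equation*}
\delta_k=\sum_{i\geq k}(\delta_i-\delta_{i+1})\leq\sum_{i\geq k}\frac{1}{8i^2}\leq\frac{1}{4k}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rm1}
The proposition itself is known. The lower bound is due to Sher~\cite{Sher}, and one of its two proofs in \cite[Section 3]{FLPS2023} combines Sturm's theorem with \eqref{mcmahon}. Both bounds follow from the sharper enclosures of the Bessel phase in \cite{FLPS2024}. The inequality $0<V\leq s^{-2}$ gives the two sides at once, without phase functions.
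\end{remark}

\section{Spectrum counting by rows}\label{sec3}

By separation of variables the Dirichlet eigenvalues of the unit ball are the numbers $j_{\nu_n,k}^2$, where $n\geq0$, $k\geq1$ and $\nu_n=n+d/2-1>0$. The pair $(n,k)$ contributes with multiplicity
\begin{equation*}
m_n=b_n-b_{n-2},\quad\textrm{where}\quad b_n=\binom{n+d-1}{d-1},\quad b_{-1}=b_{-2}=0
\end{equation*}
(see e.g.\ \cite[Section 2]{FLPS2023}). We will count these pairs one row at a time, a row being the set of pairs with a given $k$. The weight of a row is described by
\begin{equation*}
S(y)=\sum_{\nu_n\leq y}m_n.
\end{equation*}
Let $\psi(t)=t-\lfloor t\rfloor-1/2$ and $A=2/(d-1)!$.

\begin{lemma}\label{sphere}
For $y\geq0$,
\begin{equation*}
S(y)=Ay^{d-1}-A(d-1)y^{d-2}\psi\left(y-\frac d2\right)+O\left((1+y)^{d-3}\right).
\end{equation*}
\end{lemma}

\begin{proof}
We may suppose $y\geq d$. The last index in the sum is $L=\lfloor y-d/2\rfloor+1$, and the sum telescopes to $b_L+b_{L-1}$. Put
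\begin{equation*}
z=L+\frac{d-1}{2}=y-\psi\left(y-\frac d2\right)\quad\textrm{and}\quad a_i=i-\frac{d-1}{2}.
\end{equation*}
Then
\begin{equation*}
(d-1)!\,S(y)=\prod_{i=1}^{d-1}(z+a_i)+\prod_{i=1}^{d-1}(z-a_i)=2z^{d-1}+O\left(z^{d-3}\right),
\end{equation*}
and it remains to expand $z^{d-1}$ by the binomial theorem.
\end{proof}

The length of a row is described by the inverse of $g$, which is a decreasing bijection of $[0,1]$ onto $[0,1/\pi]$. Define
\begin{equation*}
Y(t)=\mu g^{-1}(t/\mu)\quad\textrm{for $0\leq t\leq\mu/\pi$},\qquad Y(t)=0\quad\textrm{for $t>\mu/\pi$}.
\end{equation*}

\begin{lemma}\label{curve}
The function $Y$ is continuous, nonincreasing and convex on $[0,\infty)$, with $Y(0)=\mu$. Moreover
\begin{equation*}
\left|Y^{(j)}(t)\right|\asymp\mu^{1/3}t^{2/3-j}\quad\textrm{for $0<t<\mu/\pi$ and $j=1,2,3$}.
\end{equation*}
\end{lemma}

\begin{proof}
Over $[0,\mu/\pi]$ the graph of $Y$ is parametrized by
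\begin{equation}
Y=\mu\cos\alpha,\qquad t=\frac{\mu}{\pi}(\sin\alpha-\alpha\cos\alpha),\qquad 0\leq\alpha\leq\frac{\pi}{2}. \label{param}
\end{equation}
Since $\mathrm{d}t/\mathrm{d}\alpha=\pi^{-1}\mu\alpha\sin\alpha$, we have $t\asymp\mu\alpha^3$ and
\begin{equation*}
Y'=-\frac{\pi}{\alpha},\qquad Y''=\frac{\pi^2}{\mu\alpha^3\sin\alpha},\qquad Y'''=-\frac{\pi^3(3\sin\alpha+\alpha\cos\alpha)}{\mu^2\alpha^5\sin^3\alpha}.
\end{equation*}
Hence $|Y^{(j)}|\asymp\mu^{1-j}\alpha^{2-3j}\asymp\mu^{1/3}t^{2/3-j}$. Convexity follows because $Y''>0$ on $(0,\mu/\pi)$ and the slope jumps from $-2$ to $0$ at $\mu/\pi$.
\end{proof}

For $c\in\{0,1/4\}$ and $u\geq1$ let
\begin{equation*}
t_c(u)=u-\frac14+\frac cu\quad\textrm{and}\quad \mathcal{N}_c(\mu)=\sum_{k\geq1}S\big(Y(t_c(k))\big).
\end{equation*}

\begin{theorem}\label{comparison}
We have $\mathcal{N}_{1/4}(\mu)\leq\mathscr{N}_\mathscr{B}(\mu)\leq\mathcal{N}_0(\mu)$.
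\end{theorem}

\begin{proof}
Let $\nu>0$ and $\tau=j_{\nu,k}g(\nu/j_{\nu,k})$. By \eqref{liouville} the function $xg(\nu/x)$ is strictly increasing for $x\geq\nu$. Hence $j_{\nu,k}\leq\mu$ if and only if $\nu\leq\mu$ and $\tau\leq\mu g(\nu/\mu)$, that is, if and only if $\nu\leq Y(\tau)$. Proposition \ref{zeros} says that $t_0(k)\leq\tau\leq t_{1/4}(k)$. Therefore
\begin{equation*}
\nu\leq Y(t_{1/4}(k))\quad\Longrightarrow\quad j_{\nu,k}\leq\mu\quad\Longrightarrow\quad\nu\leq Y(t_0(k)).
\end{equation*}
Now take $\nu=\nu_n$ and sum with weight $m_n$, first over $n$ and then over $k$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

By Theorem \ref{comparison} it suffices to show that $\mathcal{N}_0(\mu)$ and $\mathcal{N}_{1/4}(\mu)$ both have the asymptotics claimed for $\mathscr{N}_\mathscr{B}(\mu)$. Fix $c\in\{0,1/4\}$ and write $y(u)=Y(t_c(u))$. For $u\geq1$ the function $t_c$ is increasing, so $y$ is nonincreasing. Also $0\leq y\leq\mu$, and $y(k)=0$ for $k\geq\mu/\pi+1/4$. Since $S(0)=0$, Lemma \ref{sphere} gives
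\begin{equation}
\mathcal{N}_c(\mu)=A\Sigma_1-A(d-1)\Sigma_2+O\left(\mu^{d-2}\right), \label{split}
\end{equation}
where
\begin{equation*}
\Sigma_1=\sum_{k\geq1}y(k)^{d-1}\quad\textrm{and}\quad\Sigma_2=\sum_{k\geq1}y(k)^{d-2}\psi\left(y(k)-\frac d2\right).
\end{equation*}

\begin{lemma}\label{smooth}
\begin{equation*}
\Sigma_1=\frac{\omega_d}{2\pi d\,\omega_{d-1}}\mu^d-\frac14\mu^{d-1}+O\left(\mu^{d-5/3}\right).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{curve} the compactly supported function $f=Y^{d-1}$ is convex, with $f(0)=\mu^{d-1}$ and $|f'(t)|\lesssim\mu^{d-5/3}t^{-1/3}$. It follows that
\begin{equation*}
f(t_c(k))=f(k-1/4)+O\left(\mu^{d-5/3}k^{-4/3}\right),
\end{equation*}
so up to $O(\mu^{d-5/3})$ we may replace $\Sigma_1$ by $\sum_{k\geq1} f(k-1/4)$.

The integral of a convex function over a unit interval is at least its value at the midpoint and at most the mean of its values at the endpoints. Hence
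\begin{equation*}
\frac12f\left(\frac34\right)+\int_{3/4}^\infty f(t)\,\mathrm{d}t\leq\sum_{k\geq1}f\left(k-\frac14\right)\leq\int_{1/4}^\infty f(t)\,\mathrm{d}t.
\end{equation*}
On $[0,1]$ we have $f=\mu^{d-1}+O(\mu^{d-5/3})$. Thus both bounds equal
\begin{equation*}
\int_0^\infty f(t)\,\mathrm{d}t-\frac14\mu^{d-1}+O\left(\mu^{d-5/3}\right).
\end{equation*}
Finally, by \eqref{param} and an integration by parts,
\begin{equation*}
\int_0^\infty f(t)\,\mathrm{d}t=\frac{\mu^d}{\pi}\int_0^{\pi/2}\alpha\sin\alpha\cos^{d-1}\alpha\,\mathrm{d}\alpha=\frac{\mu^d}{\pi d}\int_0^{\pi/2}\cos^d\alpha\,\mathrm{d}\alpha.
\end{equation*}
Slicing the unit ball shows that the last integral is $\omega_d/(2\omega_{d-1})$.
\end{proof}

\begin{lemma}\label{rough}
\begin{equation*}
\Sigma_2=O\left(\mu^{d-2+\frac{131}{208}}(\log \mu)^{\frac{18627}{8320}}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Consider the intervals $(M,2M]$ with $M=2^{-i}\mu/\pi$, $i\in\mathbb{N}$ and $M\geq\mu^{131/208}$. They contain all but $O(\mu^{131/208})$ of the $k$ with $y(k)\neq0$. Each omitted term is $O(\mu^{d-2})$, so these terms are acceptable.

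Fix one such $M$ and put $N=\mu^{1/3}M^{2/3}$. Since $\mu^{5/8}\leq M\leq\mu$, we have $M\leq N\leq M^{6/5}$. For $u\in[M,2M]$ we have $M/2<t_c(u)<2M\leq\mu/\pi$ and
\begin{equation*}
t_c'(u)=1+O(M^{-2}),\qquad t_c''(u)=O(M^{-3}),\qquad t_c'''(u)=O(M^{-4}).
\end{equation*}
The chain rule and Lemma \ref{curve} therefore give, for $j=1,2,3$,
\begin{equation*}
\left|y^{(j)}(u)\right|=\left|Y^{(j)}(t_c(u))\right|+O\left(NM^{-j-2}\right)\asymp NM^{-j}.
\end{equation*}
So Theorem \ref{huxley} applies to $F(x)=(y(Mx)-d/2)/N$. Uniformly for $M\leq M'\leq2M$, it yields
\begin{equation*}
\sum_{M<k\leq M'}\psi\left(y(k)-\frac d2\right)\lesssim\left(\mu^{1/3}M^{5/3}\right)^{\frac{131}{416}}(\log\mu)^{\frac{18627}{8320}}.
\end{equation*}
The weights $y(k)^{d-2}$ are monotone and lie in $[0,\mu^{d-2}]$, so by partial summation inserting them costs a factor $O(\mu^{d-2})$. The resulting bounds form a geometric progression in $i$. Their sum is at most a constant times the value at $M=\mu$, which is the stated bound.
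\end{proof}

\begin{proof}[Proof of Theorem \ref{ball-thm}]
The duplication formula for the gamma function gives $\omega_d\omega_{d-1}=2(2\pi)^{d-1}/d!$, that is, $A=(2\pi)^{1-d}d\,\omega_d\omega_{d-1}$. By \eqref{split} and Lemmas \ref{smooth} and \ref{rough}, for both values of $c$,
\begin{equation*}
\mathcal{N}_c(\mu)=\frac{\omega_d^2}{(2\pi)^d}\mu^d-\frac{d\,\omega_d\omega_{d-1}}{4(2\pi)^{d-1}}\mu^{d-1}+O\left(\mu^{d-2+\frac{131}{208}}(\log \mu)^{\frac{18627}{8320}}\right).
\end{equation*}
As $\vol(\mathscr{B})=\omega_d$ and $\vol(\partial\mathscr{B})=d\,\omega_d$, the main terms are those of \eqref{weyl}. Theorem \ref{comparison} completes the proof.
\end{proof}

\begin{remark}
Every error above other than $\Sigma_2$ is $O(\mu^{d-2+1/3})$, whereas the comparison theorem of \cite{Guo} contains a term $O(\mu^{d-2+4/7})$. Thus a bound $O(\mu^{d-2+\theta})$ for $\Sigma_2$, for both values of $c$ and any $\theta\geq1/3$, would carry over unchanged to $\mathscr{R}_\mathscr{B}(\mu)$.
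\end{remark}

\appendix

\section{Huxley's bound for rounding error sums}

The following is a special case of \cite[Proposition 3]{Huxley2003}, which allows a wider range of $M$ and $N$. The same case is used in \cite[Appendix B]{Guo}; see also \cite[Section 4]{GMWW}.

\begin{theorem}[Huxley]\label{huxley}
Let $C\geq2$, and let $F:[1,2]\rightarrow\mathbb{R}$ be three times continuously differentiable with
\begin{equation*}
C^{-1}\leq\left|F^{(j)}(x)\right|\leq C\quad\textrm{for $1\leq x\leq2$ and $j=1,2,3$}.
\end{equation*}
If $M$, $M'$, $N$ are real numbers with $2\leq M\leq N\leq M^{6/5}$ and $M\leq M'\leq2M$, then
\begin{equation*}
\sum_{M<k\leq M'}\psi\left(NF\left(\frac kM\right)\right)=O_C\left((MN)^{\frac{131}{416}}(\log MN)^{\frac{18627}{8320}}\right).
\end{equation*}
\end{theorem}

\end{document}
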